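\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
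\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{Gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{Fujita-type vanishing and freeness for tensor bundles and Hodge modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which tensor bundles of a projective $n$-fold satisfy Kodaira
vanishing after twisting by a bounded power of an arbitrary ample line bundle.
This holds for some multiple of a highest weight
$\lambda_1\ge\dots\ge\lambda_n$ if and only if $\lambda_1<2\lambda_n$. In this
range we prove effective nefness, vanishing and freeness, the last two with
coefficients in any step of the Hodge filtration of any mixed Hodge module. As an
application, Bott vanishing holds on every projective $n$-fold after twisting by
$\omega_X^{2n+2}$ and a bounded power of an ample line bundle, and this is false
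with $\omega_X^{2n-2}$.
\end{abstract}
\maketitle

\section{Introduction and Main Theorems}

Wu \cite{Wu18} proved Kawamata--Viehweg vanishing for the lowest Hodge bundle of
a real variation of Hodge structure (VHS) with normal crossing boundary. From it
he derived a Fujita-type freeness theorem extending that of Kawamata
\cite{Kaw02}. For trivial coefficients the freeness problem is now settled: after
the bounds of Angehrn--Siu \cite{AS95} and Han \cite{Han26}, it was shown in
\cite{OAI26} that $\omega_X\otimes L^m$ is globally generated for every ample $L$
and every $m\ge\dim X+1$.

These theorems concern one tensor bundle, the canonical bundle, and one step of
the Hodge filtration, the lowest. In this paper we treat all tensor bundles and
all steps. As in Fujita's problem, $L$ is only assumed ample, and the bound on $m$
must be independent of $X$, of $L$ and of the Hodge module. For many tensor
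bundles no such bound exists, and we find the exact dividing line. It comes from
the following principle: {\bf along any curve, the cotangent bundle is no more
negative, relative to the canonical class, than it is along the ramification
curve of a double plane.}

The tools are a weighted infinitesimal neighbourhood of the graph of a curve, the
point separation theorem of Angehrn--Siu, and Kodaira--Saito vanishing on flag
bundles.

\subsection{Main results}
Throughout, $X$ is a smooth complex projective variety of dimension $n\ge1$ and
$L$ is an ample line bundle. A \emph{weight} is a sequence of integers
$\lambda=(\lambda_1\ge\dots\ge\lambda_n)$, and $\bS^\lambda$ is its Schur
functor. Thus $\bS^{(1,\dots,1)}\Omega_X=\omega_X$,
$\bS^{(k,0,\dots,0)}\Omega_X=\Sym^k\Omega_X$ and
$\bS^{(0,\dots,0,-1)}\Omega_X=T_X$.

\begin{de}
The \emph{gap} of a weight is $\gamma(\lambda)=2\lambda_n-\lambda_1$. For an
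integer $q\ge1$ we put
\[c(n,q)=n\binom{n+2(n+1)q-1}{n}+\binom{n+1}{2}+1.\]
\end{de}

\begin{thm}\label{thm:class}
For a weight $\lambda\in\Z^n$ the following are equivalent.
\begin{enumerate}
\item $\lambda_1<2\lambda_n$.
\item There are integers $r\ge1$ and $m_0$ such that, for all $(X,L)$ of
dimension $n$,
\[H^i(X,\bS^{r\lambda}\Omega_X\otimes L^m)=0\quad\text{for } i>0,\ m\ge m_0.\]
\item There are $r$ and $m_0$ as in \textup{(2)} for which these bundles are also
globally generated.
\end{enumerate}
\end{thm}

The weight $(1,\dots,1)$ is the case of Kodaira and Fujita. The positive half of
Theorem \ref{thm:class} holds effectively and with coefficients. Let $M$ be a
nonzero graded-polarizable mixed Hodge module on $X$ \cite{Sai90}, with filtered
left $\cD$-module $(\cM,F_\bullet)$. We shift the index so that $F_0\cM$ is the
first nonzero step, and write the graded pieces of the de Rham complex as
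\[\cC_k(M)=\big[\gr^F_{k-n}\cM\to\Omega_X\otimes\gr^F_{k-n+1}\cM\to\dots\to
\omega_X\otimes\gr^F_k\cM\big],\]
placed in degrees $-n,\dots,0$.

\begin{thm}\label{thm:van}
Let $k\ge0$, $\gamma(\lambda)\ge3(n+k)-2$ and $m\ge c(n,\lambda_1)$. Then for all
$i>0$:
\begin{enumerate}
\item $\bH^i(X,\cC_k(M)\otimes\bS^\lambda\Omega_X\otimes L^m)=0$;
\item $H^i(X,F_k\cM\otimes\omega_X\otimes\bS^\lambda\Omega_X\otimes L^m)=0$.
\end{enumerate}
\end{thm}

No assumption is made on the support or the singularities of $M$. For Hodge
ideals, vanishing theorems for the individual steps of the filtration were proved
by Musta\c t\u a and Popa \cite{MP19}, under positivity hypotheses that depend on
$X$ or involve a very ample line bundle.

In the normal crossing case we can allow logarithmic poles and $\R$-divisors. Let
$D=\sum D_i$ be a simple normal crossing divisor, $V$ a polarizable real VHS on
$X\setminus D$, and $B=\sum t_iD_i$ an $\R$-divisor. Following \cite{Wu18},
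$S^{\le B}(V)$ denotes the lowest Hodge subbundle of the Deligne lattice whose
residue along $D_i$ has eigenvalues in $(t_i-1,t_i]$.

\begin{thm}\label{thm:log}
Let $\gamma(\lambda)\ge3n-2$, and let $G$ be a divisor such that
$G-B-c(n,\lambda_1)L$ is nef. Then
\[H^i\big(X,S^{\le B}(V)\otimes\omega_X(G)\otimes\bS^\lambda\Omega_X(\log D)\big)=0
\quad\text{for } i>0.\]
\end{thm}

Behind these results is a numerical theorem. For $\lambda=(1,\dots,1)$ and $D=0$,
part (2) is Mori's nefness of $K_X+(n+1)L$.

\begin{thm}\label{thm:nef}
Let $D$ be a simple normal crossing divisor, possibly zero, and let
$\cE_m=\bS^\lambda\Omega_X(\log D)\otimes L^m$.
\begin{enumerate}
\item If $\gamma(\lambda)>0$, choose an integer $q\ge1$ with
$q\gamma(\lambda)\ge\lambda_1-\lambda_n$. Then $\cE_m$ is nef for
$m\ge c(n,q)\lambda_1/(2q+1)$.
\item $\cE_m$ is nef for $m\ge(n+1)\lambda_1$ if
$(2n+3)\lambda_1\le(2n+4)\lambda_n$. The same bound holds whenever
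$\gamma(\lambda)\ge0$, provided that $L$ is globally generated or $n\le2$.
\item If $\gamma(\lambda)<0$, then for each $m$ there is a pair $(X,L)$, with
$D=0$, for which $\cE_m$ is not nef.
\end{enumerate}
\end{thm}

For example, $\Omega^p_X\otimes\omega_X^2\otimes L^{c(n,1)}$ is nef for every $p$.
With rational twists and a larger power of $L$, the exponent $2$ can be replaced
by any number greater than $1$. For $0<p<n$ it cannot be replaced by a number less
than $1$. By comparison, the very ampleness of $2K_X+mL$, due to Demailly
\cite{Dem93} and Siu \cite{Siu96}, gives the exponent $2p+2$.

We give two applications. The first is a freeness theorem for the whole Hodge
filtration.

\begin{thm}\label{thm:free}
Let $k\ge0$, $\gamma(\lambda)\ge4n+3k-2$ and $m\ge c(n,\lambda_1)+n(n+2)$. Then
$F_k\cM\otimes\omega_X\otimes\bS^\lambda\Omega_X\otimes L^m$ is globally
generated.
\end{thm}

Linear growth of the gap in $k$ is necessary; see \S\ref{sub:free}. The second
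application is an effective Bott vanishing theorem on arbitrary projective
manifolds, in which the power of $\omega_X$ is within three of the best possible.

\begin{thm}\label{thm:bott}
If $j\ge2n+2$ and $m\ge c(n,j)$, then
\[H^i(X,\Omega_X^p\otimes\omega_X^j\otimes L^m)=0
\quad\text{for all } i>0 \text{ and all } p.\]
If $j\le2n-2$, then for each $m$ this fails for some $(X,L)$ of dimension $n$.
\end{thm}

\subsection{Why the factor two?}
A quotient $Q$ of $\Omega_X$ along a curve distinguishes the local coordinates $z$
whose differentials vanish in $Q$ from the remaining coordinates $y$. The $z$ are
defined only up to quadratic terms. Hence the filtration in which $y$ has weight
$1$ and $z$ has weight $w\ge1$ is intrinsic exactly when $w\le2$, and for $w=2$
its degree is proportional to $\deg Q+\deg K_X$. Inequalities of this shape, and
the factor two, go back to the work of Nakayama \cite{Nak90} and Ando \cite{And96}
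on normal bundles of exceptional curves. To reach arbitrary curves we evaluate
sections along the graph, a device taken from Bost \cite{Bos01} and
Bogomolov--McQuillan \cite{BM16}. The passage to vanishing through flag bundles
follows Demailly \cite{Dem88} and Manivel \cite{Man97}.

The weight $(2,1,\dots,1)$, which governs first derivatives of adjoint sections,
lies exactly on the boundary $\gamma=0$. We do not prove Fujita's very ampleness
conjecture. We also leave open whether uniform nefness holds on the boundary when
$n\ge3$ and $L$ is merely ample; uniform vanishing fails there by Theorem
\ref{thm:class}. The constants $c(n,q)$ are large and we do not claim that they
are close to optimal.

\subsection{Structure}
In \S2 we bound the quotients of the cotangent bundle along curves, transfer the
bound to flag bundles, and compute the example of double planes. Theorems
\ref{thm:class}--\ref{thm:nef} are proved in \S3, and the two applications in \S4.

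\section{Cotangent bundles along curves}

\subsection{A weighted neighbourhood of the graph}
For an ample divisor $A$, the Seshadri constant $\varepsilon(A,x)$ is the infimum
of $(A\cdot\Gamma)/\operatorname{mult}_x\Gamma$ over the irreducible curves
$\Gamma$ through $x$. Let $t_l$ be the largest $t$ such that
$H^0(X,lA)\to\cO_X(lA)\otimes\cO_X/\fm_x^t$ is onto. Then
$t_l/l\to\varepsilon(A,x)$ as $l\to\infty$ \cite[Thm.~5.1.17]{Laz04}.

\begin{prop}\label{prop:key}
Let $f\colon C\to X$ be a morphism from a smooth projective curve, and let $Q$ be
a locally free quotient of $f^*\Omega_X$, possibly zero. For every ample divisor
$A$ and every $x\in f(C)$,
\[\deg Q+\deg f^*K_X\ \ge\ -\frac{2(n+1)}{\varepsilon(A,x)}\deg f^*A .\]
\end{prop}

\begin{proof}
Let $r=\rk Q$ and let $U$ be the kernel of $f^*\Omega_X\to Q$. Let $\cI$ be the
ideal of the graph of $f$ in $X\times C$, so that $\cI/\cI^2=f^*\Omega_X$. Define
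$\cI^2\subseteq\cJ\subseteq\cI$ by $\cJ/\cI^2=U$, and set
\[\cW_t=\sum_{a+2b\ge t}\cI^a\cJ^b,\qquad
\cP_{l,t}=\pr_{C*}\big(\pr_X^*\cO_X(lA)\otimes\cO_{X\times C}/\cW_t\big).\]
Choose local generators $y_1,\dots,y_r,z_1,\dots,z_{n-r}$ of $\cI$ such that the
$z_j$ give a basis of $U$. Then $\cJ=(z)+\cI^2$, so $\cW_t$ is generated by the
monomials $y^\alpha z^\beta$ with $|\alpha|+2|\beta|\ge t$. Therefore $\cP_{l,t}$
is a vector bundle on $C$, and the monomials with exponents in
\[\Sigma_t=\{(\alpha,\beta)\in\Z_{\ge0}^r\times\Z_{\ge0}^{n-r}:
|\alpha|+2|\beta|<t\}\]
form a local basis.

Filter $\cP_{l,t}$ by the powers of $\cI$, and refine by the filtration that $U$
induces on each $\Sym^d f^*\Omega_X$. The graded pieces are the bundles
\[\Sym^aQ\otimes\Sym^bU\otimes f^*\cO_X(lA),\qquad a+2b<t.\]
The slope of $\Sym^aQ$ is $(a/r)\deg Q$, and $a/r$ is the mean value of $\alpha_1$
over the monomials of degree $a$. The same holds for $U$. Hence
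\[\frac{\deg\cP_{l,t}}{\rk\cP_{l,t}}
=l\deg f^*A+\overline\alpha_1\deg Q+\overline\beta_1\deg U,\]
where the bars denote means over $\Sigma_t$, and a term is omitted if its bundle is
zero. As $t\to\infty$, the sets $t^{-1}\Sigma_t$ equidistribute in the simplex with
vertices $0,e_1,\dots,e_r,\frac12e_{r+1},\dots,\frac12e_n$. Its barycentre gives
$\overline\alpha_1/t\to\frac1{n+1}$ and $\overline\beta_1/t\to\frac1{2(n+1)}$. Since
$\deg Q+\deg U=\deg f^*K_X$, we obtain
\begin{equation}\label{eq:slope}
\frac{\deg\cP_{l,t}}{\rk\cP_{l,t}}
=l\deg f^*A+\frac{t}{2(n+1)}\big(\deg Q+\deg f^*K_X\big)+o(t).
\end{equation}

Now take $t=t_l$. Since $\cI^t\subseteq\cW_t$, the fibre of $\cP_{l,t}$ at a point
of $f^{-1}(x)$ is a quotient of $\cO_X(lA)\otimes\cO_X/\fm_x^t$. So the evaluation
map $H^0(X,lA)\otimes\cO_C\to\cP_{l,t}$ is onto at that point. It follows that
$\det\cP_{l,t}$ has a nonzero section, and $\deg\cP_{l,t}\ge0$. Divide
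\eqref{eq:slope} by $t_l$ and let $l\to\infty$.
\end{proof}

Equality holds for $(\bP^n,\cO(1))$ and $Q=f^*\Omega_X$, so the constant is sharp.

\subsection{Seshadri constants of adjoint divisors}
The Seshadri constants of $L$ have no uniform lower bound
\cite[\S5.2]{Laz04}. Those of ample adjoint divisors do \cite{BS11}, and we need
them to be large. We use the following result of Angehrn and Siu
\cite[Cor.~0.4]{AS95}: on a smooth projective variety $Z$ of dimension $d$ with
$L$ ample, the sections of $K_Z+mL$ separate any $r$ distinct points if
$m\ge\frac12(d^2+2rd-d+2)$.

\begin{lemma}\label{lem:sesh}
Let $Z$ be a smooth projective variety of dimension $1\le d\le n$, and let $L$ be
ample on $Z$. Then $A=K_Z+c(n,q)L$ is ample, and $\varepsilon(A,x)\ge2(n+1)q$ for
every $x\in Z$.
\end{lemma}

\begin{proof}
Put $s=2(n+1)q$ and $r=\binom{n+s-1}{n}+1$. Then
$c(n,q)=\frac12(n^2+2rn-n+2)$, so $A$ separates any $r$ points. Let $\Gamma$ be an
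irreducible curve through $x$. In $H^0(Z,A)$, the sections vanishing on $\Gamma$
have codimension at least $r$. Those vanishing to order $s$ at $x$ have
codimension at most $\binom{d+s-1}{d}<r$. So some member of $|A|$ has multiplicity
at least $s$ at $x$ and does not contain $\Gamma$. This gives
$A\cdot\Gamma\ge s\operatorname{mult}_x\Gamma$, and $A$ is ample by Seshadri's
criterion.
\end{proof}

\subsection{The logarithmic inequality}
We call a pair of real numbers $(u,v)$ \emph{valid} for $(X,L)$ in the following
three cases:
\begin{itemize}
\item[(a)] $(u,v)=\big(1+\frac1q,\ \frac1qc(n,q)\big)$ for an integer $q\ge1$;
\item[(b)] $(u,v)=\big(2n+3,\ (2n+2)(n+2)\big)$;
\item[(c)] $(u,v)=(1,\ 2n+2)$, if $L$ is globally generated or $n\le2$.
\end{itemize}
Fix a simple normal crossing divisor $D$. For a morphism $f\colon C\to X$ from a
smooth projective curve, write $\kappa=\deg f^*(K_X+D)$ and $\ell=\deg f^*L$.

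\begin{prop}\label{prop:log}
If $(u,v)$ is valid, then every locally free quotient $Q$ of
$f^*\Omega_X(\log D)$ satisfies $\deg Q+u\kappa+v\ell\ge0$.
\end{prop}

\begin{proof}
If $f$ is constant, then $Q$ is globally generated and $\kappa=\ell=0$. Suppose
that it is not. Intersect the components of $D$ that contain $f(C)$, and let $Z$
be the connected component of this intersection containing $f(C)$; if there are
none, let $Z=X$. The other components cut out a divisor $D_Z$ on $Z$, which does
not contain $f(C)$. There is a residue sequence
\[0\to\Omega_Z(\log D_Z)\to\Omega_X(\log D)|_Z\to\cO_Z^{\oplus(n-\dim Z)}\to0.\]
Let $Q''\subseteq Q'\subseteq Q$ be the images of $f^*\Omega_Z$ and
$f^*\Omega_Z(\log D_Z)$. The sheaf $Q'/Q''$ is torsion and $Q/Q'$ is globally
generated, so $\deg Q\ge\deg Q''$. Also
$\kappa=\deg f^*(K_Z+D_Z)\ge\deg f^*K_Z$. It is therefore enough to show
\[\deg Q''+u\deg f^*K_Z+v\ell\ge0.\]

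We apply Proposition \ref{prop:key} on $Z$, where $2(\dim Z+1)\le2(n+1)$. In case
(a), take the divisor $A$ of Lemma \ref{lem:sesh}. In case (b), take
$A=K_Z+(n+2)L$. Both $A$ and $A-L$ are globally generated by \cite{OAI26}, so $A$
is ample and $\varepsilon(A,x)\ge1$ \cite[Ex.~5.1.18]{Laz04}. In case (c), take
$A=L|_Z$. If $A$ is globally generated or $Z$ is a curve, then
$\varepsilon(A,x)\ge1$ everywhere. On a surface this holds outside a countable set
\cite{EL93}, hence at some point of $f(C)$.
\end{proof}

\begin{lemma}\label{lem:num}
Let $(u,v)$ be valid, and let $\lambda$ be a weight with
$\lambda_n\ge u(\lambda_1-\lambda_n)$. Let $\sigma_1,\dots,\sigma_n$ be real
numbers with $\sigma_n=\kappa$ and $\sigma_p+u\kappa+v\ell\ge0$ for all $p$. Then
\[\sum_{p<n}(\lambda_p-\lambda_{p+1})\sigma_p+\lambda_n\kappa\ \ge\
-\frac{v\lambda_1}{u+1}\,\ell .\]
\end{lemma}

\begin{proof}
Put $\Delta=\lambda_1-\lambda_n$. The left side is at least
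$(\lambda_n-u\Delta)\kappa-v\Delta\ell$. The case $p=n$ of the hypothesis gives
$\kappa\ge-v\ell/(u+1)$. Finally,
$\lambda_n-u\Delta+(u+1)\Delta=\lambda_1$.
\end{proof}

\subsection{Flag bundles}
Put $E=\Omega_X(\log D)$. Let $\pi\colon Y\to X$ be the bundle of complete flags
of quotients $\pi^*E=Q_n\to Q_{n-1}\to\dots\to Q_0=0$, with $\rk Q_p=p$. Its
relative dimension is $N=\binom n2$. For $\nu\in\Z^n$ we write $|\nu|=\sum\nu_i$
and
\[\cL_\nu=\bigotimes_{p}\ker(Q_p\to Q_{p-1})^{\nu_p}
=\bigotimes_{p<n}(\det Q_p)^{\nu_p-\nu_{p+1}}\otimes(\pi^*\det E)^{\nu_n}.\]
This line bundle is $\pi$-ample when $\nu$ is strictly decreasing. The relative
tangent bundle is filtered by the $\cL_{e_i-e_j}$ with $i<j$, so
\[\omega_{Y/X}=\cL_{-\delta},\qquad\delta=(n-1,n-3,\dots,1-n).\]
We recall Bott's theorem \cite[\S4.1]{Wey03}, with $\rho=(n-1,\dots,1,0)$. If
$\nu+\rho$ has a repeated entry, then $R\pi_*\cL_\nu=0$. Otherwise there is a
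single nonzero direct image, namely $\bS^{\nu'}E$, where $\nu'+\rho$ is the
decreasing rearrangement of $\nu+\rho$. For a weight $\lambda$ we have
$R\pi_*\cL_\lambda=\bS^\lambda E$, in degree $0$.

\begin{cor}\label{cor:ample}
Let $\mu$ be a weight with $\gamma(\mu)\ge1$, let $q\ge\mu_n$, and let
$m\ge c(n,q)$. Then $\cL_\mu\otimes\pi^*L^m$ is ample on the partial flag bundle
that retains those $Q_p$ with $\mu_p>\mu_{p+1}$.
\end{cor}

\begin{proof}
We have $0\le\mu_1-\mu_n<\mu_n\le q\le q\gamma(\mu)$. The inequality
$\mu_1-\mu_n\le q\gamma(\mu)$ is equivalent to
$\mu_n\ge(1+\frac1q)(\mu_1-\mu_n)$. Given a curve mapping to the flag bundle,
apply Proposition \ref{prop:log} and Lemma \ref{lem:num}, with the pair (a) and
$\sigma_p=\deg Q_p$. This shows that $\cL_\mu+m_1\pi^*L$ is nef, where
$m_1=c(n,q)\mu_1/(2q+1)$. It is then also nef on the partial flag bundle, where
$\cL_\mu$ is relatively ample. So $\cL_\mu+m'\pi^*L$ is ample there for $m'\gg0$,
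and by convexity for all $m'>m_1$. Since $\mu_1<2q$, we have $m>m_1$.
\end{proof}

\begin{lemma}\label{lem:bott}
Let $\lambda$ be a weight and $0\le b\le N$. The bundle
\[R^h\pi_*\big(\Omega^{N-b}_{Y/X}\otimes\cL_{\lambda+\delta}\big)\]
is zero for $h>b$. For every $h$ it is a direct sum of bundles $\bS^\nu E$ with
$|\nu|=|\lambda|$ and $\gamma(\nu)\ge\gamma(\lambda)-3b$.
\end{lemma}

\begin{proof}
The first claim is Akizuki--Nakano vanishing on the fibres. The direct image is
associated with a representation of $GL_n$, so it is a sum of Schur functors. The
bundle
$\Omega^{N-b}_{Y/X}\otimes\cL_{\lambda+\delta}=\bigwedge^bT_{Y/X}\otimes\cL_\lambda$
is filtered by line bundles $\cL_{\lambda+\alpha}$, where $\alpha$ is a sum of $b$
roots. Thus $|\alpha|=0$, and the entries of $\alpha$ lie in $[-b,b]$. By Bott's
theorem, for each $\nu$ that occurs, $\nu+\rho$ is a rearrangement of some
$\lambda+\alpha+\rho$. Comparing the largest and the smallest entries gives
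$\nu_1\le\lambda_1+b$ and $\nu_n\ge\lambda_n-b$.
\end{proof}

\subsection{Double planes}
For $e\ge3$, let $\varphi\colon S_e\to\bP^2$ be the double cover branched along a
smooth curve of degree $2e$. Let $R$ be the ramification curve and
$L=\varphi^*\cO(1)$. Then $\cO(R)=L^e$, $\omega_{S_e}=L^{e-3}$ and
$\omega_R=L^{2e-3}|_R$. There is an exact sequence
\[0\to\varphi^*\Omega_{\bP^2}\to\Omega_{S_e}\to L^{-e}|_R\to0.\]
For $a\ge b$ it induces a surjection
\begin{equation}\label{eq:quot}
\cF_m:=\bS^{(a,b)}\Omega_{S_e}\otimes L^m
=\Sym^{a-b}\Omega_{S_e}\otimes\omega_{S_e}^b\otimes L^m
\longrightarrow L^{(2b-a)e-3b+m}|_R .
\end{equation}

\begin{prop}\label{prop:double}
Let $a\ge b$ be integers.
\begin{enumerate}
\item If $a>2b$, then for each $m$ the bundle $\cF_m$ is not nef for $e\gg0$.
\item If $a\ge2b$, then for each $m_0$ there are $m\ge m_0$ and $e$ such that
$\cF_m$ has nonzero higher cohomology.
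\end{enumerate}
\end{prop}

\begin{proof}
Part (1) is immediate from \eqref{eq:quot}. For (2), suppose first that $a>2b$. If
no $\cF_m$ with $m\ge m_0$ had higher cohomology, then $\cF_{m_0+2}$ would be
$0$-regular with respect to the ample and free bundle $L$. It would then be
globally generated for all $e$ \cite[Thm.~1.8.5]{Laz04}, contrary to (1).

It remains to treat $a=2b$, which forces $b\ge0$. If $b=0$, then $H^2(L^m)$ is dual
to $H^0(L^{e-3-m})$, which is nonzero for $e\gg0$. Let $b\ge1$, fix
$m>\max(m_0,2b)$, and let $\cK$ be the kernel of \eqref{eq:quot}. It contains
\[\cK'=\varphi^*\Sym^b\Omega_{\bP^2}\otimes\omega_{S_e}^b\otimes L^m,\]
and $\cK/\cK'$ is supported on $R$. Since $\Omega_{\bP^2}(2)$ is globally
generated, $\cK'$ is a quotient of a sum of copies of
$\omega_{S_e}^b\otimes L^{m-2b}$. This line bundle has no $H^2$, by Kodaira
vanishing. Hence $H^2(\cK')=0$ and $H^2(\cK)=0$. So $H^1(\cF_m)$ surjects onto
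$H^1(R,L^{m-3b})$, which is dual to $H^0(R,L^{2e-3-m+3b})$ and is nonzero for
$e\gg0$.
\end{proof}

\section{Proofs of main theorems}

\noindent{\bf Proof of Theorem \ref{thm:nef}.}
Let $(u,v)$ be valid and $\lambda_n\ge u(\lambda_1-\lambda_n)$. We show that
$\cE_m$ is nef for $m\ge v\lambda_1/(u+1)$. The pair (a) then gives (1), and the
pairs (b) and (c) give (2).

Take $f\colon C\to X$, and let $s_1\le\dots\le s_n$ be the Harder--Narasimhan
slopes of $f^*E$, repeated according to rank. Put $\sigma_p=s_1+\dots+s_p$. At the
break points of the polygon, including $p=0$ and $p=n$, the number $\sigma_p$ is
the degree of a quotient bundle. Between them it is an affine function of $p$. So
Proposition \ref{prop:log} gives $\sigma_p+u\kappa+v\ell\ge0$ for all $p$.

The Harder--Narasimhan filtration induces a filtration of $\bS^\lambda f^*E$. Its
graded pieces are tensor products of Schur functors of semistable bundles, and so
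are semistable in characteristic zero. Each has slope $\sum\alpha_is_i$ for some
$\alpha$ in the convex hull of the permutations of $\lambda$. This slope is at
least
\[\sum_i\lambda_is_i=\sum_{p<n}(\lambda_p-\lambda_{p+1})\sigma_p+\lambda_n\kappa .\]
By Lemma \ref{lem:num}, $f^*\cE_m$ has no quotient of negative degree. Hence
$\cE_m$ is nef.

For (3) with $n=1$ we have $\lambda_1<0$, and we take a curve of large genus with
$\deg L=1$. For $n\ge2$, take $X=S_e\times P$ with a product polarization, where
$P$ is an abelian variety of dimension $n-2$. Then
$\Omega_X=\pr_1^*\Omega_{S_e}\oplus\cO^{\oplus(n-2)}$. In the irreducible
representation of highest weight $\lambda$, a vector of extremal weight
$(\lambda_1,\lambda_n,\lambda_2,\dots,\lambda_{n-1})$ is a highest weight vector
for $GL_2$. Therefore
\begin{equation}\label{eq:summand}
\pr_1^*\bS^{(\lambda_1,\lambda_n)}\Omega_{S_e}
\ \text{ is a direct summand of }\ \bS^\lambda\Omega_X .
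\end{equation}
Now apply Proposition \ref{prop:double}(1).\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:van}.}
Fix $q\ge1$ and $m\ge c(n,q)$. Call a weight $\lambda$ \emph{$k$-admissible} if
\[|\lambda|\le nq\qquad\text{and}\qquad\gamma(\lambda)\ge3(n+k)-2.\]
We prove (1) and (2) for all $k$-admissible weights; the theorem is the case
$q=\lambda_1$. Write $\cG_k=\gr^F_k\cM$ and $\cC_k=\cC_k(M)$. Both are zero for
$k<0$, which starts the inductions below.

\smallskip
\noindent{\bf Step 1.} We prove (1) by induction on $k$. Let $\pi\colon Y\to X$ be
the flag bundle of $\Omega_X$. The weight $\mu=\lambda+\delta$ is strictly
decreasing, and
\[\gamma(\mu)=\gamma(\lambda)-3(n-1)\ge1,\qquad\mu_n\le\lambda_n\le q.\]
So $\cN=\cL_{\lambda+\delta}\otimes\pi^*L^m$ is ample, by Corollary
\ref{cor:ample}.

Since $\pi$ is smooth, $(\pi^*\cM,\pi^*F_\bullet)$ underlies a graded-polarizable
mixed Hodge module $M_Y$ on $Y$ \cite{Sai90}. The Kodaira--Saito theorem
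\cite[Prop.~2.33]{Sai90} states that
\begin{equation}\label{eq:saito}
\bH^i(Y,\cC_k(M_Y)\otimes\cN)=0\quad\text{for } i>0.
\end{equation}
The differential of $\cC_k(M_Y)$ is the wedge product with the pullback of the
Higgs field of $M$, so it involves only forms from $X$. It therefore preserves the
increasing filtration of $\Omega_Y^\bullet$ by relative degree. The graded pieces
are the complexes
\[\pi^*\cC_{k-b}\otimes\Omega^{N-b}_{Y/X}[b],\qquad 0\le b\le N,\]
and the piece $b=0$ is a quotient complex. After tensoring with $\cN$, the derived
direct image of that piece is $\cC_k\otimes\bS^\lambda\Omega_X\otimes L^m$.

By \eqref{eq:saito}, it suffices to show that $\bH^{i+1}$ vanishes on each piece
with $b\ge1$, tensored with $\cN$. By the projection formula and the Leray
spectral sequence, this follows from the vanishing of the groups
\[\bH^{i+1+b-h}\Big(X,\ \cC_{k-b}\otimes
R^h\pi_*\big(\Omega^{N-b}_{Y/X}\otimes\cL_{\lambda+\delta}\big)\otimes L^m\Big).\]
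By Lemma \ref{lem:bott}, only $h\le b$ contributes, so the degree $i+1+b-h$ is
positive. By the same lemma, the direct image is a sum of bundles
$\bS^\nu\Omega_X$ with $\nu$ a $(k-b)$-admissible weight. The groups vanish by
induction.

\smallskip
\noindent{\bf Step 2.} We prove by induction on $k$ that
$\omega_X\otimes\cG_k\otimes\bS^\lambda\Omega_X\otimes L^m$ has no higher
cohomology when $\lambda$ is $k$-admissible. This sheaf is the term of degree $0$
in $\cC_k\otimes\bS^\lambda\Omega_X\otimes L^m$. The term of degree $-a$ is
\[\omega_X\otimes\cG_{k-a}\otimes\textstyle\bigwedge^aT_X\otimes
\bS^\lambda\Omega_X\otimes L^m.\]
By Pieri's rule, $\bigwedge^aT_X\otimes\bS^\lambda\Omega_X$ is a sum of bundles
$\bS^\nu\Omega_X$, where $\nu$ is obtained by lowering $a$ distinct entries of
$\lambda$ by one. For $a\ge1$ such a $\nu$ is $(k-a)$-admissible, because
$\gamma(\nu)\ge\gamma(\lambda)-2$. By induction, the terms of negative degree have
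no higher cohomology. So for $i>0$ the group $H^i$ of the term of degree $0$
injects into $\bH^i$ of the complex, which is zero by Step 1.

A $k$-admissible weight is $l$-admissible for $l\le k$, and $F_k\cM$ is an iterated
extension of $\cG_0,\dots,\cG_k$. This proves (2).\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:log}.}
Let $\pi\colon Y\to X$ be the flag bundle of $\Omega_X(\log D)$. Since $\pi$ is
smooth, $\pi^*D$ has simple normal crossings and
$S^{\le\pi^*B}(\pi^*V)=\pi^*S^{\le B}(V)$. Put
$\cN=\cL_{\lambda+\delta}(\pi^*G)$. By Corollary \ref{cor:ample}, with
$q=\lambda_1$, the class $\cN-\pi^*B$ is ample. Wu's vanishing theorem
\cite[Thm.~1.5]{Wu18} requires only that this class be nef and big, and gives
\[H^i\big(Y,S^{\le\pi^*B}(\pi^*V)\otimes\omega_Y\otimes\cN\big)=0
\quad\text{for } i>0.\]
We have $\omega_Y\otimes\cN=\pi^*\omega_X(G)\otimes\cL_\lambda$, so the theorem
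follows by pushing forward to $X$.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:class}.}
Suppose that (1) holds, and take $r\ge4n-1$. The weight $r\lambda-(1,\dots,1)$ has
gap $r\gamma(\lambda)-1\ge4n-2$. Apply Theorem \ref{thm:van} and its consequence
Theorem \ref{thm:free}, proved in \S\ref{sub:free}, to this weight, with the
trivial Hodge module and $k=0$. This gives (3), which implies (2).

Suppose that (1) fails. It then fails for every $r\lambda$, so it is enough to
refute (2) for $r=1$. If $n=1$, then $\lambda_1\le0$. Riemann--Roch gives
$H^1(\omega_X^{\lambda_1}\otimes L^{m_0})\ne0$ when $\deg L=1$ and the genus is
large. If $n\ge2$, take $X=S_e\times P$ as above, and assume $m_0\ge1$. An ample
line bundle on $P$ has a nonzero section. So \eqref{eq:summand}, the K\"unneth
formula and Proposition \ref{prop:double}(2) give nonzero higher cohomology for
some $m\ge m_0$ and some $e$.\qed

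\section{Applications}

\subsection{Fujita-type freeness for the Hodge filtration}\label{sub:free}
We combine Theorem \ref{thm:van} with the freeness of one adjoint bundle.

\begin{proof}[Proof of Theorem \ref{thm:free}]
The line bundle $A=\omega_X\otimes L^{n+2}$ is ample and globally generated
\cite{OAI26}. Let $\cF$ be the sheaf in the statement. For $1\le i\le n$, the
sheaf $\cF\otimes A^{-i}$ has the same form as $\cF$, with the weight
$\lambda-(i,\dots,i)$ and the exponent $m-i(n+2)$. This weight has gap
$\gamma(\lambda)-i\ge3(n+k)-2$, and the exponent is at least $c(n,\lambda_1-i)$.
Theorem \ref{thm:van}(2) gives $H^i(X,\cF\otimes A^{-i})=0$. Thus $\cF$ is
$0$-regular with respect to $A$, and so it is globally generated
\cite[Thm.~1.8.5]{Laz04}.
\end{proof}

\begin{rmk}
Already for $n=3$ and $\lambda=(j,j,j)$, no uniform bound on $m$ exists unless
$j\ge2k$. Let $X\to\bP^1\times\bP^2$ be the double cover branched along a general
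divisor of bidegree $(2e,2)$ containing $C=\bP^1\times\{o\}$. This divisor is
smooth: away from $C$ by Bertini's theorem, and along $C$ because two general
binary forms have no common zero. Let $L$ be the pullback of $\cO(1,1)$, and view
$C$ as a curve in $X$. Then $L\cdot C=1$ and $K_X\cdot C=e-2$, and the involution
splits the normal bundle as $N_{C/X}=\cO(e)\oplus\cO(-2e)$. For the trivial Hodge
module of $C$, pushed forward to $X$, we have
$\omega_X\otimes\gr^F_k\cM=\omega_C\otimes\Sym^kN_{C/X}$. So
$F_k\cM\otimes\omega_X^{j+1}\otimes L^m$ surjects onto a line bundle on $C$ of
degree $(j-2k)e-2j-2+m$. If $j<2k$, this is negative for $e\gg0$.
\end{rmk}

\subsection{Effective Bott vanishing}
For exterior powers, a Grassmann bundle gives a better bound than the full flag
bundle.

\begin{proof}[Proof of Theorem \ref{thm:bott}]
Let $j\ge2n+2$ and $m\ge c(n,j)$. For $p=0$ and $p=n$ we use Kodaira vanishing,
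since $\omega_X^{j-1}\otimes L^m$ and $\omega_X^j\otimes L^m$ are ample by
Corollary \ref{cor:ample}. For $0<p<n$, let $\pi\colon Y\to X$ be the Grassmann
bundle of rank $p$ quotients $Q$ of $\Omega_X$. Then $R\pi_*\det Q=\Omega^p_X$ and
$\omega_Y=(\det Q)^{-n}\otimes\pi^*\omega_X^{p+1}$. Hence
\[H^i(X,\Omega_X^p\otimes\omega_X^j\otimes L^m)
=H^i\big(Y,\omega_Y\otimes\cL_\mu\otimes\pi^*L^m\big),\]
where $\cL_\mu=(\det Q)^{n+1}\otimes\pi^*\omega_X^{j-p-1}$. Here $\mu_1=n+j-p$ and
$\mu_n=j-p-1$, so $\gamma(\mu)=j-n-p-2\ge1$. The group vanishes for $i>0$, by
Corollary \ref{cor:ample} with $q=j$ and Kodaira's theorem.

Now let $j\le2n-2$ and fix $m$. Let $\varphi\colon X\to\bP^n$ be the double cover
branched along the Fermat hypersurface of degree $2e$, with $e\gg0$. Let $R$ be the
ramification divisor and $L=\varphi^*\cO(1)$, so that $\omega_X=L^{e-n-1}$. If
$j\le0$, then $H^n(X,\omega_X^j\otimes L^m)\ne0$ by Serre duality. So assume
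$1\le j\le2n-2$, which forces $n\ge2$. We have
\[\Omega_X^{n-1}\otimes\omega_X^j\otimes L^m=T_X\otimes L^t,\qquad
t=(j+1)(e-n-1)+m,\]
and there is an exact sequence
\[0\to T_X\otimes L^t\to\varphi^*T_{\bP^n}(t)\to L^{2e+t}|_R\to0.\]
The anti-invariant sections of the middle term vanish on $R$. By the Euler
sequence, the invariant ones are polynomial vector fields, and the map sends such a
field to the derivative of the Fermat polynomial along it. So
$H^1(X,T_X\otimes L^t)$ contains the part of degree $2e+t$ of
\[\bC[x_0,\dots,x_n]/(x_0^{2e-1},\dots,x_n^{2e-1}).\]
This ring is nonzero in every degree from $0$ to $(n+1)(2e-2)$. For $e\gg0$,
\[0\le2e+t\le(2n+1)e+m\le(n+1)(2e-2),\]
so $H^1(X,\Omega_X^{n-1}\otimes\omega_X^j\otimes L^m)\ne0$.
\end{proof}

\end{document}
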